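\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}^3}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill $\square$ \medskip}

\newtheorem{thm}{Theorem}
\newtheorem*{thmknown}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{ques}{Question}

\begin{document}

\title[Exceptional manifolds beyond the radius $\ln(3)/2$]
{Exceptional hyperbolic 3-manifolds beyond the radius $\ln(3)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K32; Secondary 30F40}

\begin{abstract}
Exactly six closed orientable hyperbolic 3-manifolds have a shortest geodesic
of tube radius at most $\ln(3)/2=0.5493\ldots$. This classification rests on a
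computer search by Gabai, Meyerhoff and N. Thurston, which treats neither
larger radii nor non-orientable manifolds. We prove, without a computer
search, that only finitely many closed hyperbolic 3-manifolds, orientable or
not, have a shortest geodesic of tube radius at most $0.5542$, and we bound
their volumes explicitly. It follows that the list of six orientable manifolds
remains complete up to some radius strictly greater than $\ln(3)/2$. We also
show that finiteness fails at the radius $0.653$.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{tube radius} of a closed geodesic in a hyperbolic 3-manifold is
half the least distance between two of its lifts to $\h$. A closed hyperbolic
3-manifold is called \textit{exceptional} when one of its shortest geodesics
has tube radius less than $\ln(3)/2$. The constant comes from Gabai's rigidity
theorem \cite{gabai}, whose hypothesis is met by any geodesic with a tube of
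that radius.

D. Gabai, R. Meyerhoff and N. Thurston \cite{gmt} attached a marked
two-generator subgroup of ${\rm PSL}(2,\CC)$ to each shortest geodesic of tube
radius at most $\ln(3)/2$ in a closed orientable manifold. By a computer
analysis of about a billion boxes they confined these groups to seven small
regions of $\CC^3$. Following work of Jones and Reid \cite{jr01} and of
Lipyanskiy \cite{lipyan}, Champanerkar, Lewis, Lipyanskiy and Meltzer
\cite[Theorem 1]{cllm} proved that every orientable exceptional manifold is
covered by one of six explicit manifolds $N_0,\ldots,N_5$. The quotients of
these were determined in \cite{jr01}, in Reid's appendix to \cite{cllm}, and
finally by Gabai and Trnkova \cite{gt}. The outcome is the following.

\begin{thmknown}[\cite{gmt,cllm,gt}]
A closed orientable hyperbolic 3-manifold with a shortest geodesic of tube
radius at most $\ln(3)/2$ is isometric to one of $N_0,\ldots,N_5$.
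\end{thmknown}

This leaves open whether a finite list exists for any larger radius. It also
leaves open whether there are finitely many non-orientable exceptional
manifolds. The orientation double cover does not settle the second question,
since in the cover a shortest geodesic may cease to be shortest and its tube
radius may grow.

In this paper we answer both questions affirmatively. Instead of searching for
relations in the marked group, we show by counting that a relation must exist.
In Section 2 we describe the marked group by four points on the boundary of a
tube. In Section 3 we compute how the visual measures of three points overlap,
and find that the answer is concave in suitable coordinates. In Section 4 we
use two tangent planes to bound it over the whole parameter space. In Section
5 we deduce that some finite piece of the Cayley graph has more edges than
vertices, which gives a relation of bounded length. In Section 6 we convert
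the relation into a volume bound, and in Section 7 we construct examples which
limit further improvement.

The scheme of passing from a geometric hypothesis to a short relation and then
to a volume bound is Shalen's \cite{shalen}, who used it for Margulis numbers.
The use of visual measure to obstruct freeness goes back to the $\log 3$
theorem of Culler and Shalen \cite{cs92,accs}. That theorem is too weak for
our purpose, and the new ingredient is the three-point estimate of Sections
3--5.

Define $r_0$ by $\sinh^2 r_0=0.34$, so that
$$r_0=0.5542\ldots\ >\ \ln(3)/2=0.5493\ldots.$$
Our main result is the following.

\begin{thm}\label{main}
Let $N$ be a complete hyperbolic 3-manifold without cusps, orientable or not,
and let $\delta$ be a shortest closed geodesic in $N$, with tube radius $r$.
\begin{enumerate}
\item[(i)] If $r\le r_0$, then $N$ is closed, $\vol(N)<1.5\cdot 10^6$, and
$\delta$ has length greater than $5\cdot10^{-4}$. In particular there are only
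finitely many such $N$ up to isometry.
\item[(ii)] There is a universal constant $\epsilon>0$ such that if $N$ is
orientable and $r<\ln(3)/2+\epsilon$, then $N$ is isometric to one of
$N_0,\ldots,N_5$.
\end{enumerate}
\end{thm}

Part (i) is independent of the computations in \cite{gmt,cllm,gt}, and its
numerical steps can be checked on a pocket calculator. Part (ii) combines (i)
with the theorem quoted above, and we do not obtain a value for $\epsilon$.
The radius in (i) cannot be increased by as much as $0.1$.

\begin{thm}\label{infinite}
There are closed orientable hyperbolic 3-manifolds of arbitrarily large volume
having a shortest geodesic of tube radius less than $0.653$.
\end{thm}

\section{Marked groups and points on a tube}

Let $N=\h/\Gamma$ and $\delta$ be as in Theorem \ref{main}, with $r\le r_0$.
Thus $\Gamma$ is a discrete torsion-free group of isometries without
parabolics, and it may contain orientation-reversing elements. If $\ell$ is
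the length of $\delta$, every nontrivial element of $\Gamma$ moves every point
at least $\ell$.

We mark a subgroup as in \cite{gmt}. Let $\delta_0$ be a lift of $\delta$ and
let $f$ generate its stabilizer. Choose $w\in\Gamma\setminus\langle f\rangle$
so that $w^{-1}\delta_0$ is at distance $2r$ from $\delta_0$, and let $m$ be
the midpoint of the shortest segment between these lines. Both $m$ and $wm$
are at distance $r$ from $\delta_0$. After replacing $w$ by some $f^kw$, the
projection of $wm$ to $\delta_0$ lies between those of $m$ and $fm$. The
\textit{marked group} $G=\langle f,w\rangle$ is not cyclic. Put
$$p_0=m,\qquad p_1=wm,\qquad p_2=fm,\qquad p_3=fwm .$$

Call a triple of points $(q_0,q_1,q_2)$ \textit{admissible} if
\begin{itemize}
\item the three points are at distance $r$ from $\delta_0$;
\item their projections to $\delta_0$ occur in this order, possibly with
coincidences, and the outer two projections are $\ell$ apart;
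\item $d(q_0,q_1)\ge\ell$ and $d(q_1,q_2)\ge \ell$.
\end{itemize}
Both $(p_0,p_1,p_2)$ and $(p_1,p_2,p_3)$ are admissible, whether or not $f$
and $w$ preserve orientation.

For any triple of distinct points we write
\begin{gather*}
d_1=d(q_0,q_1),\qquad d_2=d(q_1,q_2),\qquad d_3=d(q_0,q_2),\\
u_i=\sinh^2(d_i/2),\qquad T_i=\tanh(d_i/2)=\sqrt{u_i/(1+u_i)} .
\end{gather*}
For an admissible triple, use cylindrical coordinates about $\delta_0$, and
let $s_i\ge0$ and $\pi-\beta_i$ be the changes in height and angle from
$q_{i-1}$ to $q_i$. Then $s_1+s_2=\ell$. With $\kappa=\sinh^2r\le0.34$ and
$Y=\sinh^2(\ell/2)$, the distance formula gives
\begin{equation}\label{coords}
\begin{aligned}
u_i&=(1+\kappa)\sinh^2(s_i/2)+\kappa\cos^2(\beta_i/2)\ \ge\ Y\qquad(i=1,2),\\
u_3&=(1+\kappa)Y+\kappa\sin^2\big((\beta_1+\beta_2)/2\big).
\end{aligned}
\end{equation}

Short geodesics have thick tubes \cite{meyerhoff}. We need a crude form of
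this fact which allows non-orientable manifolds.

\begin{lem}\label{short}
$\ell>5\cdot10^{-4}$.
\end{lem}

\pf Suppose not. The element $f^2$ preserves orientation, and for some
$1\le j\le50$ the rotation angle of $g=f^{2j}$ is at most $2\pi/50$ in absolute
value. Measuring along a helix, $g$ moves both $m$ and $wm$ at most
$$\sqrt{1.34\,(0.05)^2+0.34\,(2\pi/50)^2}<0.1 .$$
By Meyerhoff \cite{meyerhoff}, two elements of a torsion-free Kleinian group
which both move some point less than $0.104$ commute. So $g$ and $w^{-1}gw$
commute, although their axes $\delta_0$ and $w^{-1}\delta_0$ are distinct.
This is impossible. \done

\section{The visual measures of three points}

In this section we compute the function which governs our count and bound it
by linear functions of $u=(u_1,u_2,u_3)$.

For $q\in\h$ let $a_q$ be the density of the visual probability measure of $q$
on the sphere at infinity, relative to that of a base point $o$. In a
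direction making the angle $\vartheta$ with $q$ at $o$,
\begin{equation}\label{poisson}
a_q=(\cosh\rho-\sinh\rho\cos\vartheta)^{-2},\qquad \rho=d(o,q).
\end{equation}
Let $U(q_0,\ldots,q_k)$ be the integral of $\max_j a_{q_j}$ against the visual
measure of $o$. It does not depend on $o$. For three distinct points define
$$\Phi(q_0,q_1,q_2)=2U(q_0,q_1,q_2)-U(q_0,q_1)-U(q_1,q_2).$$

We begin with a lune. Use latitude $\varphi$ and longitude on the sphere of
directions at $o$, with $q$ at latitude and longitude $0$. For $0\le A\le\pi$
let $J(A)$ be the visual measure from $q$ of the set of longitudes in
$[-A,A]$. Put
$$c=\sqrt{1+\sinh^2\rho\sin^2A},\qquad T=\frac{\sinh\rho\sin A}{c},\qquad
g=\arcsin(\tanh\rho\cos A),$$
so that $\cos g=c/\cosh\rho$ and $\tan g=T\cot A$. We claim that
\begin{equation}\label{lune}
J(A)=\frac A\pi+T\Big(\frac12+\frac g\pi\Big).
\end{equation}
Both sides vanish at $A=0$. Differentiating the identity
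$$\int_{-\pi/2}^{\pi/2}\frac{d\varphi}{1-k\cos\varphi}
=\frac{\pi+2\arcsin k}{\sqrt{1-k^2}}$$
in $k$ and setting $k=\sin g$, we find
$$J'(A)=\frac{1}{2\pi\cosh^2\rho}\int_{-\pi/2}^{\pi/2}
\frac{\cos\varphi\,d\varphi}{(1-k\cos\varphi)^2}
=\frac1{\pi c^2}+\frac{\sinh\rho\cos A}{c^3}\Big(\frac12+\frac g\pi\Big).$$
The right side of (\ref{lune}) has the same derivative, because
$dT/dA=\sinh\rho\cos A/c^3$, $dg/dA=-T$ and $1-T^2=c^{-2}$. This proves
(\ref{lune}).

Taking $o$ to be a midpoint and $A=\pi/2$ gives
$U(q,q')=1+\tanh(d(q,q')/2)$. Since
$\max(a,a',a'')\le\max(a,a')+\max(a',a'')-a'$, it follows that
\begin{equation}\label{crude}
U(q_0,q_1,q_2)\le 1+T_i+T_j\qquad(i\ne j).
\end{equation}

Now let $h(u)=(u_1+u_2+u_3)^2-2(u_1^2+u_2^2+u_3^2)$, and suppose that $h>0$.
Then there is a Euclidean triangle with sides $\sqrt{u_i}$. Let $A_i$ be its
opposite angles and $\sinh\rho$ the diameter of its circumcircle. Writing
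$\partial_i=\partial/\partial u_i$, we have
$$\sqrt{u_i}=\sinh\rho\sin A_i,\qquad
\cot A_i=\frac{u_j+u_k-u_i}{\sqrt h}=\partial_i\sqrt h .$$
Three points which divide a hyperbolic circle of radius $\rho$ into arcs of
angles $2A_i$ have mutual distances $d_i$. So our triple is congruent to these
points, and we take $o$ to be the centre of the circle. By (\ref{poisson}) the
largest of the three densities belongs to the point nearest in longitude.
Hence $U(q_0,q_1,q_2)=\sum J(A_i)$. By (\ref{lune}) we get $\Phi=F(u)$ whenever
$h>0$, where
\begin{equation}\label{F}
F(u)=T_3+\frac2\pi\sum_{i=1}^3T_ig_i,\qquad g_i=\arctan(T_i\cot A_i).
\end{equation}

\begin{lem}\label{concave}
Put $e_1=e_2=0$, $e_3=1$ and $T_i'=dT_i/du_i$. Where $h>0$ we have
\begin{equation}\label{grad}
\partial_iF=\frac{\pi e_i+2g_i+\sin 2g_i}{\pi}\,T_i',\qquad
T_i'=\frac1{2T_i(1+u_i)^2}.
\end{equation}
The function $F$ is concave on the convex set
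$$\mathcal C=\{u\in(0,\infty)^3:\ h(u)>0,\ |u_1-u_2|\le u_3\}.$$
\end{lem}

\pf We have $dg_i=\cos^2g_i\,(\cot A_i\,dT_i+T_i\,d\cot A_i)$ and
$\cos^2g_i=(1+u_i)/\cosh^2\rho$. Therefore
$$T_i\,dg_i=\sin g_i\cos g_i\,dT_i+\frac{u_i}{\cosh^2\rho}\,d(\partial_i\sqrt h).$$
The last terms sum to zero by Euler's identity, as $\sqrt h$ is homogeneous of
degree one. This gives (\ref{grad}). Differentiating again, and using
$T_i''/T_i'=-(1+4u_i)/(2u_i(1+u_i))$, we find that the Hessian of $F$ is
$$\frac{2}{\pi\cosh^4\rho}\operatorname{Hess}\sqrt h$$
plus the diagonal matrix with entries
$$\frac{T_i'}{2\pi u_i(1+u_i)}
\Big[4\cos^3g_i\sin g_i-(1+4u_i)(\pi e_i+2g_i+\sin2g_i)\Big].$$
The quadratic form $h$ has signature $(1,2)$, so $\sqrt h$ is concave on its
positive cone. If $g_i\ge0$ the bracket is nonpositive, since
$4\cos^3g_i\sin g_i\le2\sin2g_i\le2g_i+\sin2g_i$. On $\mathcal C$ we have
$g_1,g_2\ge0$. If $g_3<0$, the bracket is negative because
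$\pi+2g_3+\sin2g_3>0$. \done

We use the tangent planes to $F$ at two points of $\mathcal C$. Table
\ref{planes} lists the values given by (\ref{F}) and (\ref{grad}), each to
within $10^{-5}$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$u$ & $(0.46,\ 0.46,\ 0.69)$ & $(1/2,\ 1/3,\ 3/4)$\\ \hline
$T_i$ & $0.56131,\ 0.56131,\ 0.63897$ & $0.57735,\ 0.50000,\ 0.65465$\\ \hline
$\tan^2g_i$ & $69/365,\ 69/365,\ 23/845$ & $49/285,\ 121/380,\ 3/665$\\ \hline
$g_i$ & $0.41013,\ 0.41013,\ 0.16351$ & $0.39307,\ 0.51375,\ 0.06707$\\ \hline
$F$ & $0.99860$ & $0.99061$\\ \hline
$\partial_iF$ & $0.20639,\ 0.20639,\ 0.33051$ & $0.18301,\ 0.33724,\ 0.27066$\\ \hline
$F-\sum u_i\partial_iF$ & $0.58067$ & $0.58370$\\ \hline
\end{tabular}
\end{center}
\vspace{.1in}
\caption{Two tangent planes to $F$}
\label{planes}
\end{table}

\begin{prop}\label{linear}
Any three distinct points of $\h$ satisfy
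\begin{align}
\Phi&\le 0.5807+0.2066\,(u_1+u_2+1.6\,u_3),\label{plane1}\\
\Phi&\le 0.584+0.184\,u_1+0.338\,u_2+0.271\,u_3.\label{plane2}
\end{align}
\end{prop}

\pf By Lemma \ref{concave} and Table \ref{planes}, both right sides bound $F$
on $\mathcal C$. They increase in each variable. So for $u\notin\mathcal C$ it
suffices to bound $\Phi$ by a value or a limit of $F|_{\mathcal C}$ at a point
whose coordinates are at most those of $u$.

Suppose that $\sqrt{u_3}\ge\sqrt{u_1}+\sqrt{u_2}$. Then $\Phi\le T_1+T_2$ by
(\ref{crude}). This is the limit of $F$ as the third coordinate increases to
$(\sqrt{u_1}+\sqrt{u_2})^2$, because $(g_1,g_2,g_3)$ then tends to
$(\pi/2,\pi/2,-\pi/2)$.

Otherwise, by the symmetry of $\Phi$ and $F$, we may assume that
$u_1>u_2+u_3$. By (\ref{grad}), $F$ decreases as its first coordinate runs from
$u_2+u_3$ to $(\sqrt{u_2}+\sqrt{u_3})^2$. At the end of this interval it tends
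to the value there of $2T_3+T_2-T_1$. From that point on, (\ref{crude}) gives
$\Phi\le2T_3+T_2-T_1$, and this bound continues to decrease. Thus
$\Phi\le F(u_2+u_3,u_2,u_3)$. \done

\section{The estimate on the parameter space}

In this section we apply Proposition \ref{linear} to admissible triples. The
bound (\ref{plane2}) is used when $s_1$ and $s_2$ are far apart and
(\ref{plane1}) when they are comparable. The same dichotomy appears among the
exceptional regions, where the relations $R=0$ and $R=L/2$ of \cite{gmt,cllm}
correspond to $s_1s_2=0$ and $s_1=s_2$.

\begin{prop}\label{estimate}
Every admissible triple has $u_1,u_2,u_3<1$ and $\Phi<0.999$.
\end{prop}

\pf Replacing $\kappa$ by $0.34$ in (\ref{coords}) does not decrease any
$u_i$, so it preserves the inequalities in (\ref{coords}), (\ref{plane1}) and
(\ref{plane2}). We make this replacement. Reversing the triple if necessary,
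we assume $s_2\le s_1$. Put
$$x=\cosh(\ell/2),\quad y=\sinh(\ell/2),\quad \sigma_i=\sinh^2(s_i/2),\quad
\beta_1=\gamma+\eta,\quad\beta_2=\gamma-\eta .$$
For $i=1,2$ we have
\begin{equation}\label{constraint}
1+2u_i=1.34\cosh s_i+0.34\cos\beta_i\ \ge\ 2x^2-1 .
\end{equation}
As $s_2\le\ell/2$, this gives $2x^2-1\le1.34x+0.34$, so $x<1.22$. Hence all
three $u_i$ are at most $1.34Y+0.34<1$.

\medskip
\noindent\textit{Case 1: $s_1\ge3s_2$.} Convexity of $\sinh$ gives
$\sqrt{\sigma_1}\ge3\sqrt{\sigma_2}$ and
$\sqrt Y\ge\sqrt{\sigma_1}+\sqrt{\sigma_2}$. So $\sigma_1\le Y-7\sigma_2$.
Since $Y\le u_2$,
$$u_1\le1.34(u_2-7\sigma_2)+0.34\cos^2(\beta_1/2),\qquad
u_3\le1.34u_2+0.34\sin^2\gamma .$$
Substitute these in (\ref{plane2}). The coefficient of $u_2$ becomes $0.9477$.
Now substitute $u_2=1.34\sigma_2+0.34\cos^2(\beta_2/2)$. The coefficient of
$\sigma_2$ is $1.34(0.9477-1.288)<0$, and therefore
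$$\Phi\le0.584+0.34\Big(0.9477\cos^2\frac{\beta_2}2+0.271\sin^2\gamma
+0.184\cos^2\frac{\beta_1}2\Big).$$
We have $|\cos(\beta_1/2)|\le|\sin(\beta_2/2)|+|\cos\gamma|$ and
$1/0.9477+1/0.271<1/0.184$. By the Cauchy--Schwarz inequality,
$$0.184\cos^2(\beta_1/2)\le0.9477\sin^2(\beta_2/2)+0.271\cos^2\gamma .$$
Thus $\Phi\le0.584+0.34\,(0.9477+0.271)<0.999$.

\medskip
In the remaining cases we show that $\Theta=u_1+u_2+1.6u_3$ is at most
$2.0244$. Then (\ref{plane1}) gives
$\Phi\le0.5807+0.2066\cdot2.0244<0.999$.

\medskip
\noindent\textit{Case 2: $s_1\le3s_2$ and $Y\le1/3$.} By convexity
$\sigma_i\le(s_i/\ell)^2Y$, so $\sigma_1+\sigma_2\le5Y/8$. Hence
$$\Theta\le\Big(1.34\cdot\frac58+2.144\Big)Y
+0.34\,(1+|\cos\gamma|+1.6\sin^2\gamma)<0.994+0.938<2 .$$

\noindent\textit{Case 3: $s_1\le3s_2$ and $Y\ge1/3$.} Write $s_1=\ell/2+t$ and
$s_2=\ell/2-t$, where $0\le t\le\ell/4$. The two numbers $1+2u_i$ in
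(\ref{constraint}) are $P\pm Q$, where
\begin{align*}
P&=1.34\,x\cosh t+0.34\cos\gamma\cos\eta,\\
Q&=1.34\,y\sinh t-0.34\sin\gamma\sin\eta .
\end{align*}
Thus
\begin{gather}
\Theta=P-1+2.144(x^2-1)+0.544\sin^2\gamma,\label{theta}\\
0\le P-|Q|-2x^2+1.\label{slack}
\end{gather}
Let $z=1.34\,y\sinh t$. From $0\le z\le0.34|\sin\eta|+|Q|$ we get
$z^2\le0.34^2\sin^2\eta+2z|Q|$. Moreover $x/y^2\le2\sqrt3$ because $Y\ge1/3$,
and $\sinh t\le y/2$. Using $\cosh t-1\le\frac12\sinh^2t$ and $x<1.22$, we
obtain
$$1.34\,x(\cosh t-1)\le\frac{xz^2}{2.68\,y^2}\le0.15\sin^2\eta+0.61|Q| ,$$
and so
\begin{equation}\label{Pbound}
P\le1.34\,x+0.15\sin^2\eta+0.34\cos\gamma\cos\eta+0.61|Q| .
\end{equation}
Add $15$ times (\ref{theta}) to $28$ times (\ref{slack}), and apply
(\ref{Pbound}) to the term $43P$. The coefficient of $|Q|$ is
$43\cdot0.61-28<0$, so
\begin{align*}
15\,\Theta\le-11&+(57.62\,x-23.84\,x^2)\\
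&+(6.45\sin^2\eta+14.62\cos\gamma\cos\eta-8.16\cos^2\gamma).
\end{align*}
On completing squares, the first parenthesis is at most $34.817$ and the
second is at most $6.45\sin^2\eta+6.549\cos^2\eta\le6.549$. Hence
$\Theta\le30.366/15=2.0244$. \done

\section{A relation in the marked group}

In this section we count orbit points in four large balls. Fix $R$ with
$e^{2R}=10^6$, and let $B(q)$ be the closed ball of radius $R$ about $q$. Its
volume $V=\pi(\sinh2R-2R)$ satisfies
\begin{equation}\label{ball}
\tfrac\pi2(10^6-28)<V<\tfrac\pi2\,10^6 .
\end{equation}

\begin{lem}\label{balls}
If $q$ and $q'$ are within distance $\ln 6$ of $p$, then
$$\vol\big(B(p)\setminus(B(q)\cup B(q'))\big)\le
\tfrac\pi2\Big(10^6\big(U(p,q,q')-U(q,q')\big)+73\Big).$$
\end{lem}

\pf Take $o=p$ and $\rho=d(p,q)$. Consider a ray from $p$ at the angle
$\vartheta$ to $q$, and put $b_\pm=\cosh\rho\pm\sinh\rho\cos\vartheta$. The ray
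starts in $B(q)$ and leaves it at the time $t_q$ for which $e^{t_q}$ is the
larger root of
$$b_-z^2-2z\cosh R+b_+=0 .$$
The other root lies in $(0,1)$, and $b_+/b_-\le e^{2\rho}\le36$. Computing the
sum of the squares of the roots, we find
$$e^{2t_q}\ge\frac{4\cosh^2R}{b_-^2}-\frac{2b_+}{b_-}-1\ge10^6a_q-73 .$$
The same holds for $q'$. Since $\sinh^2t\le e^{2t}/4$, the integral of
$\sinh^2t$ over the set $\max(t_q,t_{q'})<t\le R$ is at most
$$\tfrac18\Big(10^6\big(\max(1,a_q,a_{q'})-\max(a_q,a_{q'})\big)+73\Big).$$
Now integrate over the unit sphere, which has area $4\pi$. \done

We also need a standard fact about graphs, whose proof we recall.

\begin{lem}\label{girth}
Let $j$ and $k$ be positive integers. A graph with $v\le2^j$ vertices and more
than $(1+1/k)v$ edges contains a cycle of length at most $2jk$.
\end{lem}

\pf Among the subgraphs with more than $1+1/k$ times as many edges as
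vertices, take one with the fewest vertices. It has no vertex of degree less
than two, no component which is a cycle, and no path of $k$ vertices all of
degree two, since any of these could be deleted. It is therefore obtained from
a multigraph of minimum degree at least three by subdividing each edge into at
most $k$ edges. In this multigraph more than $2^j$ non-backtracking paths of
length $j$ leave any vertex. Two of them have the same endpoint, and their
union contains a cycle of length at most $2j$. \done

\begin{prop}\label{relation}
There is a nonempty cyclically reduced word $W$ of length at most $456000$
with $W(f,w)=1$.
\end{prop}

\pf Let $B_i=B(p_i)$, $E=B_0\cup B_1$ and
$Z=E\cup fE=B_0\cup B_1\cup B_2\cup B_3$. Then
$$Z\setminus E\subset\big(B_2\setminus(B_0\cup B_1)\big)\cup
\big(B_3\setminus(B_1\cup B_2)\big).$$
By Proposition \ref{estimate} the distances in an admissible triple have
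$\cosh d_i<3$, so they are less than $\ln6$ and Lemma \ref{balls} applies to
both sets. Since $U(p_2,p_3)=U(p_0,p_1)$, we have
\begin{multline*}
U(p_0,p_1,p_2)-U(p_0,p_1)+U(p_1,p_2,p_3)-U(p_1,p_2)\\
=\tfrac12\big(\Phi(p_0,p_1,p_2)+\Phi(p_1,p_2,p_3)\big)<0.999 .
\end{multline*}
Thus $\vol Z-\vol E<\frac\pi2\cdot999146$. With (\ref{ball}) this gives
$\vol Z<\frac\pi2\cdot3\cdot10^6$ and
\begin{equation}\label{excess}
\vol E+\vol B_0-\vol Z>\tfrac\pi2\cdot826>\tfrac1{4000}\vol Z .
\end{equation}

The volume of a measurable set $S\subset\h$ is the integral of $\#(Gq\cap S)$
as $q$ ranges over a fundamental domain for $G$. So by (\ref{excess}) there is
a point $q$ with
$$\#(Gq\cap E)+\#(Gq\cap B_0)>\big(1+\tfrac1{4000}\big)\,\#(Gq\cap Z).$$
Form a graph with vertex set $Gq\cap Z$. Join $p$ to $fp$ for each
$p\in Gq\cap E$, and join $p$ to $wp$ for each $p\in Gq\cap B_0$. This is
possible because $fE\subset Z$ and $wB_0=B_1\subset Z$. As $G$ acts freely, we
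obtain a subgraph of the Cayley graph of $G$ for the generators $f,w$. The
left side of the last inequality is its number of edges.

By Lemma \ref{short}, the balls of radius $2.5\cdot10^{-4}$ about the vertices
are disjoint. Each has volume greater than $6.5\cdot10^{-11}$, and they lie in
a union of four balls, each of volume less than $1.6\cdot10^6$. So there are
fewer than $10^{17}<2^{57}$ vertices. By Lemma \ref{girth} the Cayley graph has
a cycle of length at most $2\cdot57\cdot4000=456000$, and this cycle spells
$W$. \done

\begin{rmk}
Comparing edges with vertices on average is the idea behind the cost of a group
action \cite{gaboriau}. Suppose that $f$ and $w$ freely generate any discrete
group. Then all graphs of the above kind are forests. Taking $E=B_0$ and
letting $R\to\infty$ gives $U(m,fm,wm)\ge2$ for every point $m$. With
(\ref{crude}) this recovers the inequality
$$\frac1{1+e^{d(m,fm)}}+\frac1{1+e^{d(m,wm)}}\le\frac12$$
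of \cite{cs92,accs}.
\end{rmk}

\section{Volume and finiteness}

In this section we bound the volume by the length of a single relation and
prove Theorem \ref{main}. For orientable manifolds such a bound is due to
Shalen \cite{shalen}, who refined arguments of Cooper \cite{cooper} and of
Agol and Liu \cite{al}. We follow their method and give a proof which includes
the non-orientable case.

We use three standard facts; see \cite{hempel,js} for the topology.
\begin{enumerate}
\item[(a)] Let $H\ne1$ be a finitely generated subgroup of the fundamental
group of an aspherical 3-manifold which is not closed. By Scott's core theorem
\cite{scott}, $H$ is the fundamental group of a compact aspherical 3-manifold
$C$ with nonempty boundary, and $\chi(H)=\chi(\partial C)/2\le0$.
\item[(b)] If such an $H$ is generated by two elements satisfying a nontrivial
relation, then $\chi(H)=0$. Otherwise a spine of $C$ would give a presentation
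of deficiency at least two. By a theorem of Magnus \cite{magnus}, $H$ would
then be free on the two given generators.
\item[(c)] A finitely generated torsion-free Kleinian group with infinite
covolume and $\chi=0$ is abelian. Indeed its core is bounded by tori, and for
a nonabelian group each of these would cut off a cusp of finite volume.
\end{enumerate}

\begin{prop}\label{volume}
Let $N=\h/\Gamma$ be a complete hyperbolic 3-manifold without cusps. Suppose
that $f,w\in\Gamma$ generate a noncyclic group and satisfy a nonempty
cyclically reduced relation $W$ of length $n$. Then $N$ is closed and
$\vol(N)\le\pi(n-2)$.
\end{prop}

\pf Every virtually abelian subgroup of $\Gamma$ is cyclic. If $N$ were not
closed it would have infinite volume. By (b) and (c) the
orientation-preserving subgroup of $\langle f,w\rangle$ would then be abelian,
a contradiction. So $N$ is closed.

Represent $f$ and $w$ by geodesic loops at one point. The word $W$ involves
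both letters, and it lifts to a closed geodesic polygon in $\h$. Span this
polygon by $n-2$ geodesic triangles, and let $\Sigma$ be their image in $N$.
The total area of the triangles is at most $\pi(n-2)$, and the two loops
satisfy $W$ in $\pi_1(\Sigma)$. Call a connected subset of $N$, or of a cover
of $N$, \textit{small} if its fundamental group has cyclic (possibly trivial)
image in $\Gamma$. We claim that every component of $N\setminus\Sigma$ is
small.

Granting this, each component lifts to the quotient of $\h$ by a cyclic group,
and that group preserves a line. The gradient of the distance $\rho$ to this
line is a unit vector field, defined off the line, with divergence
$\tanh\rho+\coth\rho\ge2$. By the divergence theorem, the volume of the
component is at most half the area of its boundary. Each triangle has two
sides, so summing over the components gives $\vol(N)\le\pi(n-2)$.

Suppose that the claim fails. Then $N\setminus\Sigma$ contains a finite
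connected graph which is not small. Let $M\supset\Sigma$ be the complement of
a thin open regular neighbourhood of this graph. Let $N'$ be the orientation
double cover of $N$, or $N$ itself if $N$ is orientable, and let $M'$ be the
preimage of $M$ in $N'$. No component of $N'\setminus M'$ is small, so none
lies in a ball. Hence $M'$ is irreducible, and $M'$ and $M$ are aspherical.

The two loops generate a subgroup of $\pi_1(M)$ with $\chi=0$, by (b). Let $H$
be its intersection with $\pi_1(M')$. Then $\chi(H)=0$, and $H$ has nonabelian
image in $\Gamma$. By (a), $H$ is not a nontrivial free product, since
$\chi(H_1*H_2)=\chi(H_1)+\chi(H_2)-1$. Cut $M'$ along discs until the boundary
is incompressible. By the Kurosh theorem, $H$ is conjugate into the
fundamental group of one of the pieces, say $M_1$. This piece is irreducible
and is not small. Each component of $N'\setminus M_1$ contains a component of
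$N'\setminus M'$, so it is not small either.

A torus in the closed orientable hyperbolic manifold $N'$ bounds a solid torus
or lies in a ball. In both cases it bounds a small submanifold. If the torus
lies in the interior of $M_1$, this small side contains no component of
$N'\setminus M_1$, and so it lies in $M_1$. It follows that no component of
$\partial M_1$ is a torus, for otherwise $M_1$ would be small.

Choose a maximal family of disjoint, pairwise non-parallel incompressible tori
in $M_1$. Their small sides are nested or disjoint. Let $E_1,\ldots,E_k$ be
the maximal ones, and let $M_2$ be $M_1$ with their interiors removed. Then
$M_2$ is connected, irreducible and atoroidal, and it has a boundary component
of genus at least two. By Thurston's hyperbolization theorem \cite{thurston},
$\pi_1(M_2)$ is a Kleinian group of infinite covolume in which the tori
$\partial E_j$ correspond to the rank two cusps.

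Let $H$ act on the Bass--Serre tree of the decomposition
$M_1=M_2\cup E_1\cup\cdots\cup E_k$. It fixes no vertex of type $E_j$, because
$E_j$ is small, and no vertex of type $M_2$, by (c). So it has a minimal
invariant subtree, with finite quotient and no vertex of valence one. The edge
stabilizers of this subtree are subgroups of $\ZZ^2$. They are nontrivial, as
$H$ is noncyclic and freely indecomposable. Hence the vertex stabilizers are
nontrivial and finitely generated, and $\chi(H)$ is the sum of their Euler
characteristics over the quotient graph. By (a) each of them has $\chi=0$. By
(c) the stabilizer of a vertex of type $M_2$ is then abelian. But two distinct
edges at this vertex provide parabolic elements of the stabilizer with
distinct fixed points. This contradiction proves the claim. \done

\noindent{\bf Proof of Theorem \ref{main}:}
Suppose that $r\le r_0$, and form the marked group of Section 2. By
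Propositions \ref{relation} and \ref{volume}, $N$ is closed and
$$\vol(N)<456000\,\pi<1.5\cdot10^6 .$$
Lemma \ref{short} gives the bound on the length of $\delta$. These two bounds
give a cover of $N$ by a bounded number of small convex balls. So $N$ has one
of finitely many homotopy types, and by Mostow rigidity one of finitely many
isometry types. This proves (i).

Each of these manifolds has finitely many shortest geodesics. Hence only
finitely many numbers in $[0,r_0]$ occur as the tube radius of a shortest
geodesic. Choose $0<\epsilon<r_0-\ln(3)/2$ so that none of them lies strictly
between $\ln(3)/2$ and $\ln(3)/2+\epsilon$. If $r<\ln(3)/2+\epsilon$, then $N$
is closed and $r\le\ln(3)/2$. Part (ii) now follows from the theorem quoted in
the Introduction. \done

\section{An infinite family at the radius $0.653$}

In this section we prove Theorem \ref{infinite}. We use a marked group with
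$\tr f=\tr w=\tr(f^{-1}w)$. The groups of $N_1,\ldots,N_4$ have this symmetry
\cite{cllm}, and the family of all such groups is studied in \cite{sty}. We
take the common trace to be $\tau=2+i$.

Let $\nu=(\sqrt{3+i}+\sqrt i\,)/\sqrt3=1.4216\ldots+0.5727\ldots i$, and put
$$a=\frac12\begin{pmatrix}1&i\sqrt3\\ i\sqrt3&1\end{pmatrix},\qquad
b=\begin{pmatrix}0&i\nu\\ i/\nu&0\end{pmatrix},$$
$$f=aba^{-1}b^{-1},\qquad w=a^{-1}bab^{-1},\qquad G=\langle f,w\rangle .$$
Then $a^3=b^2=-1$ and $\tr^2(ab)=3+i$. The element $f^{-1}w$ is conjugate to
$a^{-1}b^{-1}ab$. The commutator trace identity therefore gives
$$\tr f=\tr w=\tr(f^{-1}w)=\tau,\qquad \tr[f,w]-2=3+i .$$
In a basis which diagonalizes $f$ we have
$\tr[f,w]-2=-w_{12}w_{21}(\tau^2-4)$. So the distance $d$ between the axis of
$f$ and its image under $w$ satisfies
\begin{equation}\label{dist}
\cosh d=|w_{11}w_{22}|+|w_{12}w_{21}|=\frac{5+\sqrt{10}}{\sqrt{17}},\qquad
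\frac d2=0.6525\ldots .
\end{equation}

\begin{lem}\label{pingpong}
The group $G$ is discrete and has infinite covolume.
\end{lem}

\pf We apply Klein's combination argument to $\langle a,b\rangle$, acting on
the Riemann sphere. Let $\mu=i\sqrt3$. The map $a$ fixes $\pm1$ and permutes
$0,\mu,-\mu$ cyclically. Hence $c(\zeta)=-a(\zeta)$ is an involution which
fixes $\mu$ and exchanges $\pm1$. The closed discs
$$\Delta_1:\ \Big|\zeta-\frac13-\frac{4\sqrt3}9i\Big|^2\le\frac{28}{27},\qquad
\Delta_2:\ \Big|\zeta-\frac12-\frac{\sqrt3}6i\Big|^2\le\frac73$$
satisfy $0\in\Delta_1\subset\Delta_2$. Their boundaries are tangent at $\mu$
and pass through $1$ and $-1$ respectively, so $c$ exchanges the two circles.

Let $\alpha$ run from $1$ to $\mu$ along $\partial\Delta_1$ in the first
quadrant, and then to $-1$ along $\partial\Delta_2$ in the second quadrant.
Then $c(\alpha)=\alpha$, so $a(\alpha)=-\alpha$. The arcs $\alpha$,
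$a(\alpha)$ and $a^2(\alpha)$ meet only at $\pm1$, and they cut the sphere into
three regions permuted cyclically by $a$. Let $K$ be the compact region of
$\CC$ bounded by $\alpha\cup-\alpha$. Since $0\in a^2(\alpha)$, the complement
of $K$ is one of the three regions, and $a^{\pm1}$ map it into $K$.

Next we show that $K\cap b(K)=\emptyset$. As $b(\zeta)=\nu^2/\zeta$ and
$K=-K$, we must rule out $\zeta\zeta'=\pm\nu^2$ for $\zeta,\zeta'$ in the
closed upper half of $K$. This half lies in $\Delta_2$, and its part in the
first quadrant lies in $\Delta_1$. A closed round disc which contains neither
fixed point of a M\"obius involution is disjoint from its image, as one sees by
conjugating the involution to $\zeta\mapsto-\zeta$.

The squared distances from $\pm i\nu$ to the centre of $\Delta_2$ exceed
$2.4$. So $\pm i\nu\notin\Delta_2$, and $\zeta\zeta'\ne-\nu^2$. If
$\zeta\zeta'=\nu^2$, the arguments of $\zeta$ and $\zeta'$ add up to
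$\arg\nu^2<\pi/2$, so both points lie in $\Delta_1$. This is also impossible,
because the squared distances from $\pm\nu$ to the centre of $\Delta_1$ exceed
$1.2$.

The complement of $K\cup b(K)$ is thus a nonempty open set. By induction on
length, every reduced word of $\ZZ_3*\ZZ_2$ other than $1$ and $b$ maps it into
$K\cup b(K)$. So $\langle a,b\rangle$ is discrete with nonempty domain of
discontinuity, and the same is true of $G$. \done

\begin{lem}\label{lattice}
The group $G$ lies in a torsion-free cocompact lattice
$\Lambda\subset{\rm SL}(2,\CC)$ in which no nontrivial element has smaller
translation length than $f$.
\end{lem}

\pf We refer to \cite{mr03} for arithmetic Kleinian groups. The $\ZZ[i]$-span
$\mathcal O$ of $1,f,w,fw$ is an order in the quaternion algebra over $\QQ(i)$
with Hilbert symbol
$$(\tau^2-4,\ \tr[f,w]-2)=(-1+4i,\ 3+i).$$
The prime $2-i$ divides $3+i$ exactly once. Modulo this prime, $-1+4i$ is the
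nonsquare $2$ of $\mathbb F_5$. So the algebra is a division algebra, and the
group $\mathcal O^1$ of elements of norm one is a cocompact lattice. It has
the finite index subgroup
$$\Lambda=G\cdot\{g\in\mathcal O^1:\ g-1\in10\,\mathcal O\}.$$

The trace of a word in $f$ and $w$ is an integer polynomial in the common
trace $\tau$. At the common trace $-1$ this polynomial takes the value $2$ or
$-1$, as we see from a cyclic group of order three. At the common trace $0$ it
takes the value $0$ or $\pm2$, as we see from the quaternion group. Both
$\tau+1=3+i$ and $\tau=2+i$ divide $10$. Hence every $g\in\Lambda$ satisfies
$$\tr g\equiv2\text{ or }-1\pmod{3+i},\qquad
\tr g\equiv0\text{ or }\pm2\pmod{2+i}.$$

The translation length $l$ of $g$ is given by
$4\cosh(l/2)=|\tr g-2|+|\tr g+2|$. If it is smaller than that of $f$, then
$\tr g$ is one of $0$, $\pm1$, $\pm2$, $\pm i$, $\pm1\pm i$. The first
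congruence leaves $2$, $-1$ and $-1-i$, and the second leaves only $2$. Then
$(g-1)^2=0$, and so $g=1$. In particular $\Lambda$ is torsion-free. \done

\noindent{\bf Proof of Theorem \ref{infinite}:}
By Lemma \ref{pingpong}, $G$ has infinite index in $\Lambda$. Agol \cite{agol}
proved that every finitely generated subgroup of the fundamental group of a
closed hyperbolic 3-manifold is an intersection of finite index subgroups. So
$G$ lies in subgroups $\Lambda'\subset\Lambda$ of arbitrarily large finite
index. By Lemma \ref{lattice} the axis of $f$ projects to a shortest geodesic
of $\h/\Lambda'$. By (\ref{dist}) its tube radius is less than $0.653$. \done

\section{Conclusions}

Let $r_*$ be the supremum of those $r$ for which only finitely many closed
hyperbolic 3-manifolds have a shortest geodesic of tube radius at most $r$.
Theorems \ref{main} and \ref{infinite} show that
$$\ln(3)/2<0.5542<r_*<0.653,$$
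and the same bounds hold if only orientable manifolds are counted. Since the
volumes in Theorem \ref{infinite} are unbounded, no finite list of closed
manifolds can cover those examples. Thus even the covering statement of
\cite{cllm} has no analogue at the radius $0.653$.

We have not identified the manifolds in Theorem \ref{main}(i), and our volume
bound is far too large for an enumeration. In particular the following remains
open.

\begin{ques}
Is the finite set of closed non-orientable exceptional manifolds empty? Does
any closed orientable manifold other than $N_0,\ldots,N_5$ have a shortest
geodesic of tube radius at most $r_0$?
\end{ques}

\end{document}
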